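\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\MU}{MU_{(p)}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\map}{\operatorname{map}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Sq}{\operatorname{Sq}}

\title{Homotopy nilpotency in homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{55P35, 55Q15, 57T15, 55N22}

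\keywords{homotopy nilpotency, homogeneous space, symmetric space, flag manifold, nilpotence theorem, Morava K-theory}

\begin{document}

\begin{abstract}
  Hopkins, Rao and Yagita determined which compact connected Lie groups are homotopy nilpotent. We solve the same problem for the loop spaces of all compact simply-connected homogeneous spaces. For $G$ simply-connected, $\Omega(G/H)$ is homotopy nilpotent at $p$ if and only if the flag manifold of $H$ injects into that of $G$ in mod $p$ homology. In particular, a compact simply-connected symmetric space has a homotopy nilpotent loop space if and only if its second homotopy group is torsion free. The method also applies to finite complexes whose cohomology is an exterior algebra or an evenly graded complete intersection.
\end{abstract}

\maketitle


\section{Introduction}\label{introduction}

Once an H-group is known not to be homotopy commutative, the next question is whether it is homotopy nilpotent. Let $L$ be an H-group with reduced commutator $\gamma\colon L\wedge L\to L$, and put $\gamma_1=1$ and $\gamma_k=\gamma\circ(\gamma_{k-1}\wedge 1)$. Following Berstein and Ganea \cite{BG}, we call $L$ \emph{homotopy nilpotent} if some $\gamma_k$ is null-homotopic. Equivalently, the groups $[Y,L]$ are nilpotent of class bounded independently of $Y$. A connected H-group is \emph{homotopy nilpotent at $p$} if its $p$-localization is homotopy nilpotent. For compact connected Lie groups the question is settled. Hopkins \cite{Ho} deduced from the nilpotence theorem that a connected finite H-group with torsion free homology is homotopy nilpotent. Rao \cite{R1,R2} and Yagita \cite{Y} showed that a compact connected Lie group with $p$-torsion in homology is not homotopy nilpotent at $p$.

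Much less is known for the loop spaces of homogeneous spaces. Extending a theorem of Ganea \cite{G}, Kishimoto, Takeda and Tong \cite{KTT} proved that $\C P^3$ is the only irreducible Hermitian symmetric space with a homotopy commutative loop space, and the other symmetric spaces were treated in \cite{KMMT}. Golasi\'nski \cite{Go1} began a systematic study of the homotopy nilpotency of $\Omega(G/H)$, and he proved it for the Cayley plane at odd primes \cite{Go2}. The general result available is that $\Omega(G/H)$ is homotopy nilpotent whenever $H$ is \cite[Corollary 2.6]{KTT}. This says nothing at the torsion primes of $H$, so it does not cover even the Hermitian symmetric spaces.

In this paper, we give a complete answer. Every compact simply-connected homogeneous space has the form $G/H$, where $G$ is a compact simply-connected Lie group and $H$ is a closed connected subgroup. Choose maximal tori $T_H\subset T_G$ of $H$ and $G$.

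\begin{theorem}
  \label{main}
  Let $G$ be a compact simply-connected Lie group, and let $H$ be a closed connected subgroup. Then $\Omega(G/H)$ is homotopy nilpotent at a prime $p$ if and only if the inclusion of flag manifolds
  \[
    H/T_H\to G/T_G
  \]
  is injective in mod $p$ homology. It is homotopy nilpotent if and only if this holds for all $p$.
\end{theorem}

\begin{corollary}
  \label{main torsion}
  If $H_*(G/H;\Z)$ has no $p$-torsion, then $\Omega(G/H)$ is homotopy nilpotent at $p$. The converse holds when $G$ and $H$ have the same rank. In particular, the loop space of every generalized flag manifold is homotopy nilpotent.
\end{corollary}

\begin{corollary}
  \label{main symmetric}
  The loop space of a compact simply-connected symmetric space $X$ is homotopy nilpotent if and only if $\pi_2(X)$ is torsion free.
\end{corollary}

For the irreducible symmetric spaces, the outcome is as follows.

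\renewcommand{\arraystretch}{1.2}

\begin{table}[htbp]
  \centering
  \begin{tabular}{l|l}
    \hline
    homotopy nilpotent&Lie groups, spheres, Hermitian symmetric spaces,\\
    &AII, CII, EIV, FII\\\hline
    not homotopy nilpotent&AI $(n\ge 3)$, BDI $(m,n\ge 3)$,\\
    &EI, EII, EV, EVI, EVIII, EIX, FI, G\\\hline
  \end{tabular}
\end{table}

Thus homotopy nilpotency already fails for the $5$-manifold $SU(3)/SO(3)$. For general homogeneous spaces, $\pi_2$ is not the only obstruction: Theorem \ref{main} also excludes the $7$-connected manifold $E_7\text{-free}$ example $E_8/Spin(15)$.

The ``if'' part of Theorem \ref{main} rests on a version of Hopkins' theorem for the loop space of an arbitrary simply-connected finite complex (Section \ref{stable homotopy}), whose hypothesis we check by complex cobordism (Section \ref{cobordism}). The ``only if'' part uses the bar spectral sequence (Section \ref{bar}) and Morava K-theory (Section \ref{Morava}). The criterion of Section \ref{stable homotopy} needs no group action, and it also yields the following.

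\begin{theorem}
  \label{main complex}
  Let $X$ be a simply-connected finite complex. Then $\Omega X$ is homotopy nilpotent at $p$ in each of the following cases:
  \begin{enumerate}
    \item $H^*(X;\Z_{(p)})$ is an exterior algebra on generators of odd degree;
    \item $H^*(X;\F_p)$ is a complete intersection concentrated in even degrees.
  \end{enumerate}
  If one of these holds at each prime, then $\Omega X$ is homotopy nilpotent.
\end{theorem}

Our proofs give no explicit bound on the nilpotency class.


\section{Stable homotopy}\label{stable homotopy}

In this section, we prove a sufficient condition for homotopy nilpotency. Let $X$ be a simply-connected finite complex, and let $L$ be a topological group model of $\Omega X$. We work with $\infty$-categories as in \cite{Lu}. A ring means an $E_1$-ring spectrum, and a commutative ring means an $E_\infty$-ring spectrum.

A \emph{local system} on $X$ is a functor from $X$ to spectra. We call it \emph{unipotent} if it belongs to the localizing subcategory generated by the constant local systems (cf.\ \cite{MNN}). Let $\Ad_X$ denote the local system $x\mapsto\Sigma^\infty_+\Omega_xX$ associated with the free loop fibration.

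\begin{theorem}
  \label{criterion}
  If $\MU\wedge\Ad_X$ is unipotent, then $\Omega X$ is homotopy nilpotent at $p$. If it is unipotent for all $p$, then $\Omega X$ is homotopy nilpotent.
\end{theorem}

As in \cite{Ho}, we kill a suspension of $\gamma_k$ by the nilpotence theorem and then absorb the suspensions into further commutators. In \cite{Ho} both steps use the finiteness of the H-group, and we have to replace it by the finiteness of its classifying space. We start with the second step.

\begin{lemma}
  \label{desuspension}
  Let $L'$ be $L$ or $L_{(p)}$. If the commutator $\gamma_k$ of $L'$ satisfies $\Sigma^N\gamma_k\simeq*$ for some $k,N\ge 2$, then $L'$ is homotopy nilpotent.
\end{lemma}

\begin{proof}
  Let $\mathcal{C}_n$ be the smallest class of pointed homotopy types which contains all $n$-fold suspensions, and contains $A$ whenever there is a cofibration $A'\to A\to A''$ with $A',A''\in\mathcal{C}_n$. We may assume that the $1$-skeleton of $X$ is a point. Filter the path space $PX$ by the preimages of the skeleta of $X$. This gives a finite filtration of $PX/L\simeq\Sigma L$ whose quotients are wedges of spaces $S^j\wedge L_+$ with $j\ge 2$. Hence $\Sigma L\in\mathcal{C}_2$. Since $\Sigma^nB\wedge L=\Sigma^{n-1}B\wedge\Sigma L$, it follows that $A\in\mathcal{C}_n$ implies $A\wedge L\in\mathcal{C}_{n+1}$. Thus $\Sigma L^{\wedge(N-1)}\in\mathcal{C}_N$.

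  We claim that for each $A\in\mathcal{C}_N$ there is $m$ such that $f\wedge 1_A\simeq*$ whenever $f$ is a composite of $m$ maps whose $N$-fold suspensions are null. If $A$ is an $N$-fold suspension, take $m=1$. Suppose that $A'\to A\to A''$ is a cofibration and that $m',m''$ work for $A',A''$. Let $g\colon U\to V$ and $h\colon V\to W$ be composites of $m''$ and $m'$ such maps. Then $h\wedge 1_A$ factors through $V\wedge A''$, so $hg\wedge 1_A$ factors through $g\wedge 1_{A''}\simeq*$. This proves the claim.

  For $a=m(k-1)+1$, the map $\gamma_a$ is a composite of $m$ maps of the form $\gamma_k\wedge 1$. Apply the claim to $A=\Sigma L^{\wedge(N-1)}$, and note that $L'\wedge L\simeq L'\wedge L'$. We find that $\Sigma\gamma_{a+N-1}=\Sigma\gamma_N\circ(\gamma_a\wedge 1_A)$ is null. Since $L'$ is a retract of $\Omega\Sigma L'$, so is $\gamma_{a+N-1}$.
\end{proof}

A stably trivial map between infinite complexes need not become trivial after finitely many suspensions. So we use the Spanier--Whitehead category of all spaces in place of spectra. Let $\mathcal{S}_*$ be the $\infty$-category of pointed spaces, and for a space $Y$ put
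\[
  \W(Y)=\operatorname{colim}\bigl(\Fun(Y,\mathcal{S}_*)\xrightarrow{\Sigma}\Fun(Y,\mathcal{S}_*)\xrightarrow{\Sigma}\cdots\bigr).
\]
The colimit is taken in $\infty$-categories, in a larger universe. This is a stable $\infty$-category, and we write $\map$ for its mapping spectra. For example,
\[
  \pi_0\map_{\W(*)}(A,B)=\operatorname{colim}_N[\Sigma^NA,\Sigma^NB].
\]
The cyclic permutation of $S^1\wedge S^1\wedge S^1$ is homotopic to the identity. Hence $\W(Y)$ is the symmetric monoidal $\infty$-category obtained by inverting $S^1$ (\cite[Section 2]{Ro}, see also \cite{BEH}), and it is contravariantly functorial in $Y$ as such.

The functor $\Gamma(Y;-)=\map_{\W(Y)}(S^0,-)$ is lax symmetric monoidal, so $C(Y)=\Gamma(Y;S^0)$ is a commutative ring. If $Y$ is a finite complex, then $\Gamma(Y;M)$ is the usual spectrum of sections of $\Sigma^\infty M$. Let $\Lambda$ be the algebra $x\mapsto(\Omega_xX)_+$ in $\W(X)$, and put
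\[
  R=\Sigma^\infty_+L,\qquad Z=\MU\wedge\Gamma(X;\Lambda).
\]
Then $Z$ is a $C(X)$-algebra. For $a\colon Y\to X$ there is a ring map, natural in $a$,
\[
  \theta_a\colon C(Y)\otimes_{C(X)}Z\to\MU\wedge\Gamma(Y;a^*\Lambda).
\]
If $a$ is constant, then $a^*\Lambda$ is the constant algebra $L_+$. Pullback along $Y\to*$ and the unit of $\MU$ give a ring map
\[
  \iota\colon R\to\MU\wedge\Gamma(Y;L_+).
\]
A map $f\colon Y\to L$ defines an automorphism $c_f$ of the algebra $L_+\in\W(Y)$, given over $y\in Y$ by conjugation by $f(y)$.

\begin{lemma}
  \label{ring maps}
  If $\MU\wedge\Ad_X$ is unipotent, then there is $r$ with the following property. For any space $Y$ and any $f$ in the $(r+1)$-st term of the lower central series of the group of free homotopy classes $[Y,L]$, the ring maps $\iota$ and $(c_f)_*\circ\iota$ are homotopic.
\end{lemma}

\begin{proof}
  For a local system $M$ on $X$, consider the natural map from $\Sph\otimes_{C(X)}\Gamma(X;M)$ to the fiber of $M$ at the basepoint. Since $X$ is finite, both sides preserve colimits in $M$, and the map is an equivalence for constant $M$. So it is an equivalence for unipotent $M$. In particular, $\theta$ gives an equivalence of rings $\Sph\otimes_{C(X)}Z\simeq\MU\wedge R$.

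  For a commutative ring $T$, let $\Pi(T)$ be the fundamental group of the space of commutative ring maps $\Map(C(X),T)$, based at $C(X)\to\Sph\to T$. This group acts by monodromy on the ring
  \[
    T\otimes_{C(X)}Z\simeq T\wedge\MU\wedge R.
  \]
  Restricting the action of $\omega\in\Pi(T)$ to $R$, we get a homotopy class of ring maps
  \[
    \rho(\omega)\colon R\to T\wedge\MU\wedge R,
  \]
  natural in $T$. We have $\Pi(T)=\pi_0\Map(O,T)$ for $O=\Sph\otimes_{C(X)}\Sph$, so there is a universal element $\omega_0\in\Pi(O)$.

  By the small object argument, $C(X)$ is a filtered colimit of commutative rings $A_\alpha$, each obtained from $\Sph$ by attaching finitely many $E_\infty$-cells. Then $O$ is the filtered colimit of $O_\alpha=\Sph\otimes_{A_\alpha}\Sph$. The space of ring maps $R\to R'$ is $\Map_*(X,BGL_1R')$, which commutes with filtered colimits in $R'$. So $\rho(\omega_0)$ factors through $O_\alpha\wedge\MU\wedge R$ for some $\alpha$. It follows that, for every $T$, the class $\rho(\omega)$ depends only on the image of $\omega$ under the homomorphism
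  \[
    \Pi(T)\to\pi_0\Map(O_\alpha,T)=\pi_1\Map(A_\alpha,T).
  \]
  Let $r$ be the number of cells of $A_\alpha$. Then $\Map(A_\alpha,T)$ is obtained from a point by taking $r$ times the fiber of a map to an infinite loop space. Each step replaces the fundamental group by a central extension of a subgroup. So $\pi_1\Map(A_\alpha,T)$ is nilpotent of class $\le r$. Hence $\rho(\omega)=\rho(1)$ for all $\omega$ in the $(r+1)$-st term of the lower central series of $\Pi(T)$.

  Now take $T=C(Y)$. The functor $C$ induces a homomorphism
  \[
    [Y,L]=\pi_1\Map(Y,X)\to\Pi(C(Y)),\qquad f\mapsto\omega_f.
  \]
  The monodromy of $a\mapsto a^*\Lambda$ along $f$ is $c_f$. So the naturality of $\theta$ gives $\theta\circ\rho(\omega_f)\simeq(c_f)_*\circ\iota$ and $\theta\circ\rho(1)\simeq\iota$, and the lemma follows.
\end{proof}

\begin{lemma}
  \label{Hurewicz}
  If $\iota$ and $(c_f)_*\circ\iota$ are homotopic as ring maps, then the element $c_f-1$ of $\pi_0\map_{\W(Y)}(L_+,L_+)$ has trivial $\MU$-Hurewicz image.
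\end{lemma}

\begin{proof}
  We work in $\operatorname{Ind}\W(Y)$, which is tensored over spectra and in which the objects of $\W(Y)$ are compact. Let $\eta\colon L_+\to\MU\wedge L_+$ be the unit. By compactness, we have to show $\eta\circ c_f\simeq\eta$.

  Let $A$ be $L_+$ with the left translation action of $L$. Let $A'$ be $L_+$ with $L$ acting by left translation through $c_f$, so that $c_f\colon A\to A'$ is equivariant. The actions on $\MU\wedge A$ and $\MU\wedge A'$ are left multiplication through the ring maps
  \[
    \iota,\ (c_f)_*\circ\iota\colon R\to\map(S^0,\MU\wedge L_+).
  \]
  A homotopy between these ring maps makes the identity an equivariant map $\MU\wedge A\to\MU\wedge A'$. Thus $\eta$ and $\eta\circ c_f$ both underlie equivariant maps $A\to\MU\wedge A'$, and they agree on the unit $S^0\to L_+$.

  It remains to show that restriction to the unit,
  \[
    \map(A,M)^{hL}\to\map(S^0,M),
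  \]
  is an equivalence for $M=\MU\wedge A'$. Since $X=BL$ is finite, $\Fun(X,-)$ commutes with the colimit defining $\W(Y)$. At the $j$-th stage of this colimit, $\Sigma^jA$ is the free $L$-object on $S^j$. So the restriction is an equivalence for $M=A'$. Both sides preserve colimits in $M$, again because $X$ is finite, and this completes the proof.
\end{proof}

\begin{proof}
  [Proof of Theorem \ref{criterion}]
  Take $r$ as in Lemma \ref{ring maps}, and put $k=r+2$. Let $Y=L^{r+1}$, and let $f\colon Y\to L$ be the iterated commutator of the projections. We have
  \[
    \map_{\W(Y)}(L_+,L_+)=\map_{\W(*)}((Y\times L)_+,L_+),
  \]
  where $c_f$ and $1$ correspond to $(y,g)\mapsto f(y)gf(y)^{-1}$ and $(y,g)\mapsto g$. Multiplying on the right by $(y,g)\mapsto g^{-1}$ and composing with $L_+\to L$ are maps of mapping spectra. They carry $c_f-1$ to the composite
  \[
    (L^k)_+\to L^{\wedge k}\xrightarrow{\gamma_k}L,
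  \]
  whose first map has a section in $\W(*)$. So by Lemma \ref{Hurewicz}, $\gamma_k\in\pi_0F_k$ has trivial $\MU$-Hurewicz image, where $F_k=\map_{\W(*)}(L^{\wedge k},L)$.

  By the nilpotence theorem \cite[Theorem 1]{DHS}, a map from the sphere to any spectrum with trivial $MU$-Hurewicz image is smash nilpotent. So $\gamma_k^{\wedge s}$ vanishes in $\pi_0(F_k^{\wedge s})_{(p)}$ for some $s$. For $l=s(k-1)+1$, composition gives a map $F_k^{\wedge s}\to F_l$ carrying $\gamma_k^{\wedge s}$ to $\gamma_l$. Hence the order $m_l$ of $\gamma_l\in\pi_0F_l$ is finite and prime to $p$. Then a finite suspension of the $p$-localization of $\gamma_l$ is null, and Lemma \ref{desuspension} proves the first statement.

  Note that $m_{l+1}$ divides $m_l$. So if the hypothesis holds for all $p$, then $m_l=1$ for large $l$, and Lemma \ref{desuspension} proves the second statement.
\end{proof}


\section{Complex cobordism}\label{cobordism}

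In this section, we verify the hypothesis of Theorem \ref{criterion} for the spaces in Theorems \ref{main} and \ref{main complex}.

\begin{lemma}
  \label{constant}
  Let $F\to Y\to X$ be a fibration over a simply-connected finite complex such that $H_*(F;\Z_{(p)})$ is free and concentrated in even degrees. Then the local system $\MU\wedge F_+$ is constant in each of the following cases:
  \begin{enumerate}
    \item $F$ is finite and $\MU^*(Y)\to\MU^*(F)$ is surjective;
    \item $H_*(X;\Z)$ has no $p$-torsion and the local system $H\Q\wedge F_+$ is constant;
    \item $H^*(X;\F_p)$ is concentrated in even degrees.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The $(\MU)_*$-module $(\MU)_*(F)$ is free and even. In case (1), lifts of a basis of $\MU^*(F)$ give a map from $\MU\wedge F_+$ to a constant local system, which is an equivalence on fibers. In the other cases, consider the spectral sequence
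  \[
    H^*(X;(\MU)_*(F))\Longrightarrow\pi_*\Gamma(X;\MU\wedge F_+).
  \]
  In case (2), it collapses because it is torsion free and collapses rationally. In case (3), it collapses by parity. So a basis of $(\MU)_*(F)$ lifts to sections, and these give an equivalence from a constant local system.
\end{proof}

The next lemma is standard (cf.\ \cite{MNN}).

\begin{lemma}
  \label{thick}
  Let $H$ be a compact connected Lie group. Among local systems on $BH$, the object $\MU\wedge H_+$ lies in the thick subcategory generated by $\MU\wedge(H/T_H)_+$.
\end{lemma}

\begin{proof}
  Write $T_H$ as a product of circles, and smash together the cofibrations $S^1_+\to S^0\to S^{\C}$. This shows that $(T_H)_+$ lies in the thick subcategory generated by the spheres $S^V$ of complex representations of $T_H$. By the Thom isomorphism, $\MU\wedge S^V$ is a suspension of the constant local system $\MU$ on $BT_H$. Now apply $H_+\wedge_{T_H}-$.
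\end{proof}

\begin{proposition}
  \label{sufficiency}
  Let $X=G/H$ be as in Theorem \ref{main}. If $H/T_H\to G/T_G$ is injective in mod $p$ homology, or if $H_*(X;\Z)$ has no $p$-torsion, then $\MU\wedge\Ad_X$ is unipotent.
\end{proposition}

\begin{proof}
  Consider the fibration $H/T_H\to G/T_H\to X$. Flag manifolds have only even cells. So in the first case, $\MU^*(G/T_G)\to\MU^*(H/T_H)$ is surjective by Nakayama's lemma, and it factors through $\MU^*(G/T_H)$. In any case, $H^*(BT_H;\Q)\to H^*(H/T_H;\Q)$ is surjective and factors through $H^*(G/T_H;\Q)$, so $H\Q\wedge(H/T_H)_+$ is constant on $X$. Thus in both cases $\MU\wedge(H/T_H)_+$ is constant on $X$ by Lemma \ref{constant}.

  By Lemma \ref{thick}, the pullback of $\MU\wedge H_+$ along $X\to BH$ is unipotent. Since $\Sigma^\infty_+H$ generates the local systems on $BH$ as a localizing subcategory, the pullback of $\MU\wedge M$ is unipotent for every local system $M$ on $BH$. The group $H$ fixes the basepoint of $X$, and the free loop space of $X$ is $G\times_H\Omega X$. So $\Ad_X$ is pulled back from $BH$, and the proposition follows.
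\end{proof}

\begin{proof}
  [Proof of Theorem \ref{main complex}]
  By Theorem \ref{criterion}, it suffices to show that $\MU\wedge\Ad_X$ is unipotent. We use the following consequence of the Eilenberg--Moore spectral sequence. If a simply-connected space has $\Z_{(p)}$-cohomology of finite type which is exterior on odd generators, then the $\Z_{(p)}$-homology of its loop space is free and even.

  In case (1), $X$ is rationally an H-space, so $H\Q\wedge\Ad_X$ is constant. Then Lemma \ref{constant} (2) applies to the free loop fibration.

  In case (2), $H^*(X;\Z_{(p)})$ is free and even, so a minimal set of algebra generators $x_1,\ldots,x_m$ lifts to $BP^*(X)$. The lifts define a map
  \[
    X_{(p)}\to W=\prod_{i=1}^m\Omega^\infty\Sigma^{|x_i|}BP.
  \]
  It is surjective in cohomology and bijective on $\pi_2$, so its fiber $F$ is simply-connected. By Wilson \cite{W1}, $H^*(W;\Z_{(p)})$ is a polynomial algebra of finite type on even generators. Since $H^*(X;\F_p)$ is a complete intersection, the kernel of $H^*(W;\Z_{(p)})\to H^*(X;\Z_{(p)})$ is generated by a regular sequence. Hence
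  \[
    \Tor^{H^*(W;\Z_{(p)})}(H^*(X;\Z_{(p)}),\Z_{(p)})
  \]
  is the exterior algebra on the free module $\Tor_1$. So the Eilenberg--Moore spectral sequence collapses, and $H^*(F;\Z_{(p)})$ is exterior on odd generators. Therefore $H_*(\Omega F;\Z_{(p)})$ is free and even.

  Write $\mathcal{L}$ for the free loop space. Since $W$ is an infinite loop space, $\mathcal{L}W\simeq W\times\Omega W$ over $W$. So we get a fibration
  \[
    \Omega F\to\mathcal{L}X_{(p)}\to X_{(p)}\times\Omega W.
  \]
  Let $N$ be the associated local system $\MU\wedge\Omega F_+$, restricted to $X\times\Omega W$. Then $\MU\wedge\Ad_X$ is the colimit of $N$ in the variable $\Omega W$. Filter the connected space $\Omega W$ by skeleta. This gives an exhaustive filtration of $\MU\wedge\Ad_X$ whose quotients are sums of suspensions of $N|_{X\times*}$. The latter is constant by Lemma \ref{constant} (3), completing the proof.
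\end{proof}


\section{Bar spectral sequence}\label{bar}

In this section, we find classes in $H^*(H)$ which survive in $H^*(\Omega(G/H))$. From now on, (co)homology has coefficients in $\F_p$ unless otherwise stated, $Q_i$ is the Milnor primitive, and $A^+$ is the augmentation ideal of an augmented algebra $A$.

For a compact simply-connected Lie group $G$, let $P(G)$ be the image of $H^*(G/T_G)\to H^*(G)$. The functor $P$ takes products to tensor products. We recall the following from Kac \cite{K} and the computations of the cohomology of simple Lie groups \cite{IKT,MT}.

\begin{theorem}
  \label{Kac}
  Let $G$ be a compact simply-connected Lie group.
  \begin{enumerate}
    \item The kernel of $H^*(G/T_G)\to P(G)$ is the ideal generated by $H^2(G/T_G)$.
    \item For $p$ odd, $H^*(G)$ is the tensor product of $P(G)$ and an exterior algebra on odd generators. For $p=2$, $H^*(G)$ is generated by classes of odd degree, and $P(G)$ is the subalgebra of squares.
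    \item If $G$ is simple and $P(G)\ne\F_p$, then one of the following holds.
    \begin{enumerate}
      \item $G=Spin(N)$, $p=2$, and $P(G)$ is generated by the classes $x_{2i}$. Here $x_j$ is the cohomology suspension of the Stiefel--Whitney class $w_{j+1}$, and $\Sq^ax_j=\binom{j}{a}x_{j+a}$.
      \item $G$ is exceptional, and $Q_1z$ is a non-zero element of $P(G)$ for a generator $z$ of $H^3(G;\Z)$. It generates $P(G)$ as an algebra over the Steenrod algebra unless $(G,p)=(E_8,2)$.
    \end{enumerate}
  \end{enumerate}
\end{theorem}

Let $A$ be a connected, evenly graded, bicommutative Hopf algebra of finite type over $\F_p$. By Borel's theorem, $A$ is a tensor product of algebras $\F_p[t]$ and $\F_p[t]/(t^{p^j})$. Each factor contributes a primitive generator $s\in\Ext^1$ to the Hopf algebra $\Ext_A(\F_p,\F_p)$. Each truncated factor also contributes a primitive polynomial class $b\in\Ext^2$. We have $s^2=b$ if $p^j=2$, and $s^2=0$ otherwise.

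Let $D(A)$ be the span of the classes $b$, that is, the space of primitives in $\Ext^2_A(\F_p,\F_p)$. It is dual to $\Tor_2/(\Tor_1)^2$, so it is naturally the first Andr\'e--Quillen cohomology group of $A$ over $\F_p$ with coefficients in $\F_p$ \cite{Q}. For $p$ odd, there is a natural splitting $\Ext^2=D(A)\oplus(\Ext^1)^2$.

\begin{lemma}
  \label{exact}
  Let $A\to A'$ be a map of such Hopf algebras with Hopf kernel $N$. Then $D(A')\to D(A)\to D(N)$ is exact.
\end{lemma}

\begin{proof}
  Let $I=A/\!/N$ be the image. The inclusions $N\to A$ and $I\to A'$ are flat. The Jacobi--Zariski sequence of the first shows that $D(I)\to D(A)\to D(N)$ is exact. That of the second shows that the cokernel of $D(A')\to D(I)$ embeds in the second Andr\'e--Quillen cohomology group of $A'/\!/I$. This group vanishes, since $A'/\!/I$ is a complete intersection by Borel's theorem.
\end{proof}

By Bott \cite{B}, $H_*(\Omega G)$ is a Hopf algebra of the above kind. The bar spectral sequence \cite{RS}
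\[
  E_2^s=\Ext^s_{H_*(\Omega G)}(\F_p,\F_p)\Longrightarrow H^*(G)
\]
is a spectral sequence of Hopf algebras \cite{C}, and the total degree on $E_2^s$ has the parity of $s$. Hence $d_2=0$, so $E_\infty^2\subset E_2^2$, and every $u\in P(G)^+$ has filtration at least $2$. Let $[u]\in E_2^2$ be its class. For $p=2$, $[u]$ is a square and so lies in $D(H_*(\Omega G))$; put $\lambda(u)=[u]$. For $p$ odd, let $\lambda(u)$ be the component of $[u]$ in $D(H_*(\Omega G))$. The next lemma follows from the classical analysis of this spectral sequence (cf.\ \cite{C,Ka}), which we include.

\begin{lemma}
  \label{lambda}
  The map $\lambda$ induces a natural isomorphism
  \[
    P(G)^+/(P(G)^+)^2\cong D(H_*(\Omega G)).
  \]
\end{lemma}

\begin{proof}
  Put $D=D(H_*(\Omega G))$. We show by induction on $r$ that $D$ survives to $E_r$ and generates a subalgebra
  \[
    C_r=\F_p[b_1,b_2,\ldots]/(b_1^{q_1},b_2^{q_2},\ldots),
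  \]
  over which $E_r$ is free on the square-free monomials in a basis of $E_r^1$. Here the $b_i$ form a basis of $D$, and each $q_i$ is $\infty$ or a power of $p$ with $p\le q_i\le r/2$.

  This holds for $r=2$. If it holds for $r$, then the primitives of $E_r$ are spanned by $E_r^1$ and the $p^j$-th powers of elements of $D$, for $j\ge 0$. Since $d_r$ preserves primitives, $d_rD=0$ by parity, and $d_rE_r^1$ consists of $q$-th powers of elements of $D$ with $2q=r+1$. After changing bases, $d_r$ sends some basis elements of $E_r^1$ to the $q$-th powers of distinct $b_i$ with $q_i=\infty$, and the others to zero. These powers form a regular sequence in $C_r$, so the statement holds for $r+1$.

  Thus $E_\infty$ is generated by $E_\infty^1$ and $D$. Moreover, $E_\infty^2$ is the direct sum of $D$ and the span of the square-free quadratic monomials. For $p$ odd, this identifies $D$ with the even part of the module of indecomposables of $H^*(G)$. That is $P(G)^+/(P(G)^+)^2$ by Theorem \ref{Kac} (2).

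  Let $p=2$. All even classes in $\widetilde{H}^*(G)$ are decomposable, so $E_\infty^2=E_\infty^1\cdot E_\infty^1$. Hence $D$ consists of the squares of elements of $E_\infty^1$, and $\lambda$ is surjective. It also follows that $E_\infty$ is generated by $E_\infty^1$, so the bar filtration is the filtration by powers of $\widetilde{H}^*(G)$. The kernel of $\lambda$ therefore consists of the squares lying in $\widetilde{H}^*(G)^3$. Writing $H^*(G)$ as a tensor product of monogenic algebras, we see that these form $(P(G)^+)^2$.
\end{proof}

\begin{proposition}
  \label{survival}
  Let $f\colon H\to G$ be a homomorphism of compact simply-connected Lie groups with homotopy fiber $L$. If $u\in P(H)^+$ vanishes in $H^*(L)$, then
  \[
    u\in f^*P(G)^++(P(H)^+)^2.
  \]
\end{proposition}

\begin{proof}
  Put $A=H_*(\Omega H)$ and $A'=H_*(\Omega G)$, and let $N$ be the Hopf kernel of $A\to A'$. The space $L$ is the homotopy orbit space of $\Omega H$ acting on $\Omega G$. So $L\to H$ induces a map of bar spectral sequences, given on $E_2$ by
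  \[
    \Ext_A(\F_p,\F_p)\to\Ext_A(A',\F_p).
  \]
  In the target we also have $d_2=0$ by parity, so no differential hits filtration $2$. Hence $[u]$ vanishes in $\Ext^2_A(A',\F_p)$. The unit $\F_p\to A'$ is a map of $N$-modules, so restriction to $\Ext_N(\F_p,\F_p)$ factors through $\Ext_A(A',\F_p)$. Thus $\lambda(u)$ vanishes in $D(N)$. The statement now follows from Lemmas \ref{exact} and \ref{lambda}.
\end{proof}


\section{Morava K-theory}\label{Morava}

In this section, we prove the ``only if'' part of Theorem \ref{main}. The idea of detecting the failure of homotopy nilpotency in Morava K-theory is due to Rao \cite{R1,R2} and Yagita \cite{Y}. Related idempotents appear in the work of Petrov and Semenov \cite{PS} on motives of flag varieties.

Let $K=K(n)$ with $1\le n<\infty$. We use the products of Strickland \cite[Sections 2 and 3]{S}, and we need two of their properties.

First, $K$ has a derivation $q$ of odd degree with $q^2=0$ such that the switching map acts under the K\"unneth isomorphism by
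\begin{equation}
  \label{twist}
  a\otimes b\mapsto\pm b\otimes a+v_n\,qb\otimes qa.
\end{equation}
For $p$ odd we take $q=0$. We call a subspace \emph{stable} if it is preserved by $q$.

Second, $K=\widehat{K}\wedge_{MU}MU/p$ for a homotopy associative $MU$-ring spectrum $\widehat{K}$ with $\widehat{K}_*=\Z_{(p)}[v_n^{\pm 1}]$. The products on $MU/p^r$ can be chosen compatibly with reduction, and their Bocksteins are derivations. So the Bockstein spectral sequence of $\widehat{K}$ is multiplicative.

\begin{lemma}
  \label{idempotent}
  Let $H$ be a compact connected Lie group. If $e\in K_0(H)$ is a central idempotent of $K_*(H)$ with augmentation $1$, then $e=1$.
\end{lemma}

\begin{proof}
  A central idempotent is killed by every derivation. So $1-e$ survives in the Bockstein spectral sequence to an idempotent in the augmentation ideal of $(\widehat{K}_*(H)/\mathrm{torsion})\otimes\F_p$. This ideal is nilpotent, because $\widehat{K}_*(H)/\mathrm{torsion}$ is a subring of $H_*(H;\Q)[v_n^{\pm 1}]$. So the idempotent is zero, which means that $1-e$ is the reduction of a torsion element of $\widehat{K}_*(H)$.

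  Since $\widehat{K}_*((H/T_H)_+\wedge\MU)$ is torsion free, $1-e$ acts as zero on its reduction $K_*((H/T_H)_+\wedge\MU)$. The local systems $M$ on $BH$ with $(1-e)K_*(M)=0$ form a thick subcategory. So by Lemma \ref{thick}, $1-e$ annihilates $K_*(H)\otimes K_*(\MU)$, and hence $e=1$.
\end{proof}

In the next two statements, $H\to G$ is a homomorphism of compact connected Lie groups with $G$ simply-connected. Let $\partial\colon L\to H$ be its homotopy fiber, which is a map of connected loop spaces. Let $B$ be the image of $\partial_*\colon K_*(L)\to K_*(H)$. It is a finite dimensional stable Hopf subalgebra. We write $b\cdot m$ for its action on $K_*(H)$ induced by conjugation.

\begin{lemma}
  \label{conjugation}
  If $L$ is homotopy nilpotent at $p$, then $B^+$ acts nilpotently on $K_*(H)$ by conjugation.
\end{lemma}

\begin{proof}
  For any pointed space $Y$, the image of $[Y,L_{(p)}]\to[Y,H_{(p)}]$ is the kernel of $[Y,H_{(p)}]\to[Y,G_{(p)}]$. So it is normal, and it is nilpotent of bounded class. Hence for large $k$ the map
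  \[
    L^{\wedge k}\wedge H\to H,\qquad(l_1,\ldots,l_k,h)\mapsto[\partial l_1,[\cdots[\partial l_k,h]\cdots]]
  \]
  is $p$-locally null. Let $V\subset\widetilde{K}_*(H)$ be the module of primitives. Since $[g,h]=(ghg^{-1})h^{-1}$, the commutator sends $b\otimes m\in B^+\otimes V$ to $b\cdot m\in V$. Thus $(B^+)^k\cdot V=0$.

  So $V$ has a finite filtration by stable submodules with trivial action on the quotients. By \eqref{twist}, the same holds for $V^{\otimes j}$ with the diagonal action. Let $F_j\subset\widetilde{K}_*(H)$ be the kernel of the map induced by the reduced diagonal $H\to H^{\wedge(j+1)}$. The reduced diagonals are equivariant, and they embed $F_j/F_{j-1}$ in $V^{\otimes j}$. Since $H$ is a connected finite complex, $F_j=\widetilde{K}_*(H)$ for large $j$. This proves the lemma.
\end{proof}

\begin{proposition}
  \label{local}
  If $L$ is homotopy nilpotent at $p$, then the ideal $B^+$ of $B$ is nilpotent.
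\end{proposition}

\begin{proof}
  Since $B$ is finite dimensional over $K_*$, it has an idempotent $e$ of degree $0$ and augmentation $1$ such that $eB^+e$ is nilpotent. By Lemma \ref{idempotent}, it suffices to show that $e$ is central in $K_*(H)$.

  Write $\sum b'\otimes b''$ for the coproduct of $b\in B$, and $\chi$ for the antipode. By \eqref{twist} and the identity $gh=(ghg^{-1})g$, we have for $m\in K_*(H)$
  \begin{align*}
    b\cdot m&=\sum\bigl(\pm b'm\,\chi(b'')+v_n\,b'(qm)\chi(qb'')\bigr),\\
    bm&=\sum\bigl(\pm(b'\cdot m)b''+v_n(b'\cdot qm)qb''\bigr).
  \end{align*}
  Take a maximal chain of stable $B$-subbimodules of $K_*(H)$, and let $M$ be one of its quotients. By the first formula, $M$ inherits the conjugation action. By Lemma \ref{conjugation}, the invariants of this action form a non-zero stable subspace. Since $q^2=0$, there is a homogeneous invariant $m\ne 0$ with $qm=0$. By the second formula, $bm=\pm mb$ for all homogeneous $b\in B$. Hence $Bm$ and $B^+m$ are stable subbimodules. So $M=Bm$, and $B^+m$ is $0$ or $M$.

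  If $B^+m=0$, then $e$ acts on $M$ as the identity from both sides. Otherwise $(1-b)m=0$ for some $b\in B^+$. The annihilator of $m$ is a two-sided ideal, and $e(1-b)e$ is a unit of $eBe$. So $e$ belongs to the annihilator, and it acts on $M$ as zero from both sides. In either case $eM(1-e)=(1-e)Me=0$. The same then holds with $K_*(H)$ in place of $M$, so $e$ is central.
\end{proof}

We now translate Proposition \ref{local} into ordinary cohomology. By Ravenel and Wilson \cite{RW} (see \cite[Appendix]{JW} for $p=2$), $K(n)_*(K(\Z,n+1))$ is a tensor product of algebras $K(n)_*[b]/(b^p\pm v_n^{p^i}b)$. So it has no non-zero nilpotent element.

\begin{lemma}
  \label{vanishing}
  Let $\partial\colon L\to H$ be as above, and suppose that $L$ is homotopy nilpotent at $p$.
  \begin{enumerate}
    \item The group $\pi_1(H)$ has no $p$-torsion.
    \item If $H$ is simply-connected, then $\partial^*(Q_1z)=0$ for all $z\in H^3(H;\Z)$.
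    \item If $p=2$ and $H\to Spin(N)$ is a homomorphism, then $x_{2i}$ vanishes in $H^*(L)$ for all $i\ge 1$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By Proposition \ref{local}, for every H-map $H\to K(\Z,n+1)$ the composite $L\to K(\Z,n+1)$ is zero in reduced $K(n)$-homology.

  (1) Suppose that $a\in\pi_1(H)=\pi_1(L)$ has order $p$. Choose a homomorphism $\pi_1(H)\to\Z/p^r\subset S^1$ which does not kill $a$. It defines an H-map $H\to K(\Z/p^r,1)\to K(\Z,2)$. Extend $a$ to a map $S^1\cup_pe^2\to L$. The composite $S^1\cup_pe^2\to K(\Z,2)$ is non-zero in $H^2(-;\F_p)$, hence in reduced $K(1)$-homology. This is a contradiction.

  (2) Since $H$ is $2$-connected, $z\colon H\to K(\Z,3)$ is an H-map. Let $\iota_3$ be the fundamental class of $K(\Z,3)$. The connecting map $H\Z_{(p)}\to\Sigma^{2p-1}BP\langle 1\rangle$ shows that $Q_1\iota_3$ lifts to $BP\langle 1\rangle^{2p+2}(K(\Z,3))$. By Wilson \cite{W2}, $BP^j(Y)\to BP\langle 1\rangle^j(Y)$ is surjective for every space $Y$ and $j\le 2p+2$. So $Q_1\iota_3$ lifts to a class $\xi$ in the connective Morava K-theory $k(2)$.

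  Any $y\in H_{2p+2}(L)$ lifts to a class $\tilde{y}$ in reduced $k(2)$-homology, because the first Atiyah--Hirzebruch differential has length $2p^2-1>2p+2$. In $k(2)_0=K(2)_0=\F_p$ we get
  \[
    \langle\partial^*(Q_1z),y\rangle=\langle\xi,(z\circ\partial)_*\tilde{y}\rangle=0.
  \]

  (3) The action of $Spin(N)$ on the one-point compactification of $\mathbb{R}^N$ gives a ring map $\Sigma^\infty_+H\to\Sph$, hence an algebra map $K(n)_*(H)\to K(n)_*$. It kills $B^+$ by Proposition \ref{local}. So the resulting map $j\colon\Sigma^\infty L\to\Sph$ is zero in $K(n)$-homology, and hence in $K(n)$-cohomology.

  The cofiber of $j$ is the Thom spectrum of the bundle over $\Sigma L$ with clutching map $L\to Spin(N)$. Its Thom class $U$ is therefore a permanent cycle in the Atiyah--Hirzebruch spectral sequence for $K(n)$, so $Q_nU=0$. Put $m=2^n-1$. By the splitting principle, $Q_nU=s_{2m+1}U$, where $s_{2m+1}$ is the Newton polynomial in the Stiefel--Whitney classes. Over a suspension it equals $w_{2m+1}$. Thus $x_{2m}$ vanishes in $H^*(L)$. So does $x_{2m+2a}=\Sq^{2a}x_{2m}$ for $0\le a\le m$. As $n$ varies, these are all the classes $x_{2i}$.
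\end{proof}

\begin{proposition}
  \label{necessity}
  Let $G/H$ be as in Theorem \ref{main}. If $\Omega(G/H)$ is homotopy nilpotent at $p$, then $H^*(G/T_G)\to H^*(H/T_H)$ is surjective.
\end{proposition}

\begin{proof}
  We have $\pi_2(H/T_H)=\ker(\pi_1(T_H)\to\pi_1(H))$, and $\pi_1(T_H)$ is a direct summand of $\pi_1(T_G)=\pi_2(G/T_G)$. By Lemma \ref{vanishing} (1), $\pi_1(H)$ has no $p$-torsion. So the map in question is surjective in degree $2$.

  Let $H_1$ be the universal cover of the commutator subgroup of $H$, and let $f\colon H_1\to G$ be the natural homomorphism. The flag manifold of $H_1$ is $H/T_H$. By Theorem \ref{Kac} (1), it remains to show that $f^*\colon P(G)\to P(H_1)$ is surjective. It is enough to prove, for each simple factor $H'$ of $H_1$, that
  \begin{equation}
    \label{factor}
    P(H')^+\subset f^*P(G)^++(P(H_1)^+)^2.
  \end{equation}

  The homotopy fiber $L$ of $f$ is the universal cover of $\Omega(G/H)$, so it is homotopy nilpotent at $p$. Suppose $(H',p)\ne(E_8,2)$. By Theorem \ref{Kac} (3) and Lemma \ref{vanishing} (2), (3), all of $P(H')^+$ vanishes in $H^*(L)$. Then \eqref{factor} follows from Proposition \ref{survival}.

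  Suppose $(H',p)=(E_8,2)$, and let $z$ generate $H^3(H';\Z)$. Then $z^2=Q_1z$ vanishes in $H^*(L)$. Since $(P(H_1)^+)^2$ is zero in degree $6$, Proposition \ref{survival} gives $z^2=f^*(a)^2$ for some $a\in H^3(G)$. So there is a simple factor $G'$ of $G$ such that $H'\to G'$ has odd Dynkin index. By dimension, $G'$ is classical or $E_8$. Every complex representation of $E_8$ has Dynkin index divisible by $60$, whereas the standard representation of a classical group has index $1$ or $2$ \cite[Section 2]{LS}. Hence $G'=E_8$, and $H'\to G'$ is an isomorphism. The other factors of $H_1$ commute with $H'$, so they map trivially to $G'$. Thus $P(H')=f^*P(G')$, and \eqref{factor} holds.
\end{proof}

We can now prove the remaining statements of Section \ref{introduction}.

\begin{proof}
  [Proof of Theorem \ref{main}]
  The two ``if'' statements follow from Proposition \ref{sufficiency} and Theorem \ref{criterion}. A connected homotopy nilpotent H-group is homotopy nilpotent at every prime, so the two ``only if'' statements follow from Proposition \ref{necessity}.
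\end{proof}

For the example $E_8/Spin(15)$, the class $x_{14}$ is indecomposable in $P(Spin(15))$ at $p=2$, while $P(E_8)$ is generated in degrees $6$, $10$, $18$ and $30$. So the condition of Theorem \ref{main} fails.

\begin{proof}
  [Proof of Corollary \ref{main torsion}]
  The first statement follows from Proposition \ref{sufficiency} and Theorem \ref{criterion}. So does the last, since generalized flag manifolds have only even cells. Suppose that $T_H=T_G$ and that $\Omega(G/H)$ is homotopy nilpotent at $p$. By Theorem \ref{main} and the Leray--Hirsch theorem, $H^*(G/H)$ embeds in $H^*(G/T_G)$. So it is concentrated in even degrees, and $H_*(G/H;\Z)$ has no $p$-torsion.
\end{proof}

\begin{proof}
  [Proof of Corollary \ref{main symmetric}]
  We may assume that $X=G/H$ is irreducible. If $\pi_2(X)=\pi_1(H)$ has torsion, then $\Omega X$ is not homotopy nilpotent by Lemma \ref{vanishing} (1). Otherwise, by Cartan's classification, $X$ is a Lie group, a sphere, a Hermitian symmetric space, $SU(2n)/Sp(n)$, a quaternionic Grassmannian, $E_6/F_4$ or the Cayley plane. The loop space of a Lie group is homotopy commutative. The other spaces have torsion free homology \cite{A,MT}, so Proposition \ref{sufficiency} and Theorem \ref{criterion} apply.
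\end{proof}


\end{document}
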